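\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Igot{\mathfrak{I}}
\newcommand\igot{\mathfrak{i}}
\newcommand\so{\mathfrak{so}(n,\C)}
\newcommand\nullq{\mathbf{A}}
\newcommand\di{\partial}
\newcommand\dist{\mathrm{dist}}

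\begin{document}
\title{Entire minimal surfaces and flexible domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10. Secondary 30E10, 32Q56}
\keywords{minimal surface, flexible domain, Runge approximation, Riemann--Hilbert problem}

\begin{abstract}
A domain $\Omega\subset\R^n$ is flexible if conformal minimal immersions into $\Omega$ satisfy the Runge theorem with jet interpolation. Drinovec Drnov\v sek and Forstneri\v c proved this for domains covered by tubes around planes on which arbitrarily large balls in $\Omega$ are centred. We show that the balls are unnecessary when the planes form connected spanning configurations. We then replace planes by arbitrary minimal surfaces parameterized by $\C$ and obtain a necessary and sufficient condition. If $\Omega$ has compact complement, or if $n=3$ and $\Omega$ contains two nonparallel slabs, then the Runge theorem holds with approximants at a positive distance from the boundary precisely when every point of $\Omega$ lies on such a surface at a positive distance from the boundary.
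\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which domains in $\R^n$, $n\ge3$, are as rich in minimal surfaces as $\R^n$ itself? Drinovec Drnov\v sek and Forstneri\v c \cite{DF} made this question precise by introducing flexible domains, which play the role that Oka manifolds have in complex analysis. Every point of a flexible domain lies on an \emph{entire minimal surface} in that domain, that is, on the image of a conformal minimal immersion of $\C$. This paper is concerned with the converse.

Our surfaces are connected but need not be orientable. A compact subset $K$ of an open conformal surface $M$ is \emph{Runge} if no component of $M\setminus K$ is relatively compact. Let $\B_\delta\subset\R^n$ be the open ball of radius $\delta$ about the origin. We say that a set $E$ \emph{lies uniformly in} $\Omega$ if $E+\B_\delta\subset\Omega$ for some $\delta>0$.

\begin{definition}\label{def:flexible}
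Let $\Omega\subset\R^n$, $n\ge3$, be open and connected. Following \cite{DF}, we call $\Omega$ \emph{flexible} if the following holds for every compact Runge set $K$ in an open conformal surface $M$. Each conformal minimal immersion $f$ of a neighbourhood of $K$ into $\Omega$ is a uniform limit on $K$ of conformal minimal immersions $\tilde f:M\to\Omega$ which match $f$ to a prescribed order on a prescribed finite subset of $K$. We call $\Omega$ \emph{uniformly flexible} if, in addition, each $\tilde f(M)$ can be made to lie uniformly in $\Omega$.
\end{definition}

The main theorem of \cite{DF} (Theorem 1.3, with the quantifiers of Remark 1.4 there) says that $\Omega$ is flexible if each of its points lies on an affine $2$-plane $\Lambda$ such that
\begin{enumerate}[\rm (a)]
\item $\Lambda$ lies uniformly in $\Omega$, and
\item $\Omega$ contains arbitrarily large balls centred on $\Lambda$.
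\end{enumerate}
It also provides the following extension property.
\begin{enumerate}
\item[(E)] Let $K\subset M$ be a compact Runge set with piecewise $\Cscr^1$ boundary. Every conformal minimal immersion $f:K\to\R^n$ of class $\Cscr^1(K)$ with $f(bK)\subset\Omega$ is a $\Cscr^1(K)$ limit of conformal minimal immersions $M\to\R^n$ sending $M\setminus K$ into $\Omega$.
\end{enumerate}
We know of no later weakening of these hypotheses. Our first result, proved in Section \ref{sec:planes}, contains that theorem as the case when $\Gamma$ is a single plane.

\begin{theorem}\label{th:planes}
Let $\Omega\subset\R^n$, $n\ge3$, be a connected domain. Assume that every point of $\Omega$ belongs to a connected union $\Gamma$ of finitely many affine $2$-planes such that
\begin{enumerate}
\item[\rm (a$'$)] $\Gamma$ lies uniformly in $\Omega$, and
\item[\rm (b$'$)] either $\Gamma$ is not contained in an affine hyperplane, or $\Omega$ contains arbitrarily large balls centred on $\Gamma$.
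\end{enumerate}
Then $\Omega$ is flexible and has property {\rm (E)}.
\end{theorem}

In dimension three this removes condition (b), apart from the obvious exceptions.

\begin{corollary}\label{cor:R3}
A connected domain $\Omega\subset\R^3$ satisfying condition {\rm (a)} at every point is flexible if and only if it is neither a halfspace nor a slab.
\end{corollary}

\begin{proof}
If two nonparallel planes lie uniformly in $\Omega$, then every plane crosses one of them, and Theorem \ref{th:planes} applies. Otherwise $\Omega\ne\R^3$ is a union of parallel planes, hence a halfspace or a slab. By Liouville's theorem its entire minimal surfaces are parallel to the boundary, so it is not flexible.
\end{proof}

\begin{example}\label{ex:cross}
Theorem \ref{th:planes} shows that the domains
\[
 \{|x_1|<1\}\cup\{|x_2|<1\}\subset\R^3,\qquad
 \{x_1^2+x_2^2<1\}\cup\{x_3^2+x_4^2<1\}\subset\R^4
\]
are flexible. Neither contains a ball of radius $2$, so (b) fails at every point.
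\end{example}

Condition (a) is not necessary either. Our main result replaces planes by arbitrary entire minimal surfaces. These need not be proper or complete, and nothing is assumed about their curvature or growth.

\begin{theorem}\label{th:entire}
Let $\Omega\subset\R^n$, $n\ge3$, be a connected domain. Assume that $\R^n\setminus\Omega$ is compact, or that $n=3$ and $\Omega$ contains two nonparallel slabs. Then the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Omega$ is uniformly flexible.
\item Every point of $\Omega$ belongs to an entire minimal surface which lies uniformly in $\Omega$.
\end{enumerate}
If they hold, then $\Omega$ has property {\rm (E)}.
\end{theorem}

The proof is given in Section \ref{sec:entire}. By the argument for Corollary \ref{cor:R3}, a domain in $\R^3$ satisfying (a) and (b) contains two nonparallel slabs. Thus, for $n=3$, Theorem \ref{th:entire} also contains the main theorem of \cite{DF}, with a stronger conclusion and a converse. One slab would not be enough, since a slab itself satisfies (ii).

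By \cite[Theorem 1.15]{DF}, the complement of a compact $p$-convex set is flexible when $p\le\max\{2,n-2\}$. Here a compact set $L\subset\R^n$ is \emph{$p$-convex} if it is the zero set of a $\Cscr^2$ exhaustion function $\tau\ge0$ such that the sum of the $p$ smallest eigenvalues of the Hessian of $\tau$ is nonnegative, and is positive off $L$. In Section \ref{sec:complements} we settle the remaining case $p=n-1$.

\begin{theorem}\label{th:pconvex}
If $n\ge3$ and $L\subset\R^n$ is a compact $p$-convex set with $p\le n-1$, then $\R^n\setminus L$ is flexible and has property {\rm (E)}.
\end{theorem}

In the range covered by \cite{DF} the approximants can also be chosen proper; we do not prove this for $p=n-1\ge3$. On the other hand, our method reaches sets which are not $(n-1)$-convex.

\begin{example}\label{ex:torus}
For $0\le\rho<1$ let $L_\rho\subset\R^3$ be the set of points at distance at most $\rho$ from a round circle of radius $1$. No plane through the centre misses $L_\rho$. Moreover, $L_\rho$ is not $2$-convex, since the circle spans a flat disc. We show in Section \ref{sec:complements} that \emph{$\R^3\setminus L_\rho$ is flexible if and only if $\rho\le1/2$}.
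\end{example}

\begin{remark}[Related work and methods]\label{rem:credit}
Theorem \ref{th:planes} was suggested by the result of Alarc\'on and Forstneri\v c \cite{AF2} that spanning tubes of complex lines are Oka-1 manifolds. An, Du, Guo, Wang and Xie \cite{ADGWX}, building on \cite{OAI}, have since characterized Oka manifolds by local families of large discs. These works use successive modifications along complete directions, and the last two also propagate a local property along discs. They concern holomorphic maps without a differential constraint, and do not preserve the nullity condition which governs minimal surfaces.

We cut collars into discs as in \cite{AL,DF}. In Section \ref{sec:planes} we use long products of L\'opez--Ros deformations \cite{LR}, all acting on one fixed immersion up to a small period correction. This allows steps of a fixed size, which replace the large balls. Section \ref{sec:entire} builds on the Riemann--Hilbert method of \cite{AF1,ADFL} and on gluing of sprays \cite{DF07}. Our formula \eqref{eq:modelB} is the spinor formula of \cite{AF1,ADFL} with a damping factor. For $n>3$ the discs attached in \cite{ADFL} are flat, and we introduce formula \eqref{eq:modelA} to attach an arbitrary bounded disc. The final change of variable is a relative of the exposing of boundary points due to Forstneri\v c and Wold \cite{FW}.
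\end{remark}

Our results leave the following questions open.

\begin{problem}
Is every flexible domain with compact complement uniformly flexible? Is a tube of constant radius around a catenoid flexible?
\end{problem}

\section{Preliminaries}\label{sec:prelim}

Let $y\cdot y'=\sum_j y_jy'_j$ on $\C^n$, and set $\nullq=\{y:y\cdot y=0\}$ and $\nullq_*=\nullq\setminus\{0\}$. The group $SO(n,\C)$ preserves $\nullq_*$.

The following convention lets us treat orientable and nonorientable surfaces together. Let $\widetilde M$ be the orientation cover of an open conformal surface $M$; it has two components if $M$ is orientable. Let $\Igot$ be its antiholomorphic deck involution. A \emph{holomorphic} function, form or vector field on a subset of $M$ means one on the preimage in $\widetilde M$ which satisfies $\Igot^*u=\bar u$. Over a conformal chart we select one sheet and obtain ordinary holomorphic objects. The Runge and Bishop--Mergelyan theorems on compact Runge sets, with jet interpolation at finitely many interior points \cite{FFW}, remain valid: apply them on $\widetilde M$ and replace $u$ by $(u+\overline{\Igot^*u})/2$.

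A \emph{null form} is a holomorphic $\C^n$-valued $1$-form $\phi$ whose local coefficients take values in $\nullq_*$. A map $f:M\to\R^n$ is a conformal minimal immersion exactly when $df=\Re\phi$ for a null form $\phi=2\di f$. It is \emph{nondegenerate} if $v\cdot\phi\not\equiv0$ in every chart for every $v\in\C^n\setminus\{0\}$.

We use the following known result; see \cite[Lemma 3.5.4 and Theorem 3.6.1]{AFL} and \cite[Theorem 4.4]{AFLm}, or the summary in \cite[Sect.\ 2]{DF}.

\begin{theorem}\label{th:Mergelyan}
Let $K\subset M$ be a finite union of disjoint compact domains with piecewise $\Cscr^1$ boundaries. Let $E$ be a finite union of disjoint smooth arcs which meet $K$ only at endpoints and transversely, and assume that $K\cup E$ is Runge. Let $f:K\cup E\to\R^n$ be continuous and a conformal minimal immersion of class $\Cscr^1$ on $K$. Then $f$ is a limit, uniformly on $E$ and in $\Cscr^1(K)$, of conformal minimal immersions $M\to\R^n$ which match $f$ to a given order on a given finite subset of $\mathring K$.
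\end{theorem}

The approximants can be taken nondegenerate: add to $K$ a small disjoint disc, and prescribe a nondegenerate immersion on it.

From now on every approximation problem comes with a nonempty finite set $A$ of interior points and an order $m\in\N$. \emph{Approximation of immersions always includes interpolation to order $m$ on $A$.}

Let $S\subset M$ be a connected compact Runge domain with $A\subset\mathring S$. Choose a finite graph in $\mathring S$, with smooth edges and with $A$ among its vertices, of which $S$ is a regular neighbourhood. This graph is Runge. Let $\Pcal(\psi)\in\R^l$ be the list of the integrals of $\Re\psi$ over its edges. If $\psi$ is holomorphic and $\Pcal(\psi)=\Pcal(2\di f)$, then $\Re\psi$ has a primitive equal to $f$ on $A$, on any domain of definition which deformation retracts onto $S$. We need a version of the usual period dominating spray (cf.\ \cite[Chapter 3]{AFL}).

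\begin{lemma}\label{lem:spray}
Let $\phi$ be a null form near $S$. There are holomorphic maps $Y^t:M\to\so$, linear in $t\in\R^l$ and vanishing to order $m$ on $A$, such that $t\mapsto\Pcal(e^{Y^t}\phi)$ is a local diffeomorphism at $0$.
\end{lemma}

\begin{proof}
Let $Y$ range over continuous $\so$-valued maps supported in a short interior subarc of one edge. Suppose that $v\in\R^n$ is orthogonal to all vectors $\Re\int Y\phi$. Then $v\cdot Y\phi=0$ pointwise on the subarc for every skew matrix $Y$. Hence $v$ is a multiple of a null vector, and being real it vanishes. So these integrals fill $\R^n$. Choose $n$ maps giving a basis for each edge, approximate them on the graph by holomorphic maps $Y_j$ vanishing to order $m$ on $A$, and set $Y^t=\sum t_jY_j$.
\end{proof}

A \emph{bump} is a pair $(S,D)$ in $M$, where $S$ and $S\cup D$ are connected compact domains, $D$ is a closed disc, all three have piecewise smooth boundaries, and $\alpha=S\cap D$ is an arc in $bS\cap bD$. When extending a map over a bump, we may replace $M$ by an open collar neighbourhood of $S\cup D$. We shall therefore assume that $M$ deformation retracts onto $S$.

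\begin{definition}\label{def:core}
Let $\Omega\subset\R^n$ be open. An open set $V\subset\Omega$ is \emph{extensible in $\Omega$} if, for every bump $(S,D)$, every conformal minimal immersion $f$ from a neighbourhood of $S$ to $\R^n$ with $f(\alpha)\subset V$ can be approximated uniformly on $S$ by conformal minimal immersions $\tilde f$ of neighbourhoods of $S\cup D$ with $\tilde f(D)\subset\Omega$. The \emph{core} $\Omega^*$ is the union of all such sets $V$.
\end{definition}

We shall twice \emph{cut} a bump in the following way. Divide $\alpha$ at smooth points into subarcs $\alpha_j$. Join the division points to $bD\setminus\alpha$ by disjoint smooth crosscuts $\gamma_j$ of $D$, transverse to $\alpha$. Let $S'$ be the union of $S$ and thin closed neighbourhoods of the $\gamma_j$ in $D$. Then $S\cup D$ is obtained from $S'$ by attaching disjoint discs $D_j$ along arcs $\alpha'_j$, which are as close as we like to $\gamma_{j-1}\cup\alpha_j\cup\gamma_j$. (One crosscut is absent at each end.)

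\begin{lemma}\label{lem:core}
The core $\Omega^*$ is extensible in $\Omega$. If $\Omega$ is connected and $\Omega^*=\Omega$, then $\Omega$ is flexible and has property {\rm (E)}.
\end{lemma}

\begin{proof}
Let $f(\alpha)\subset\Omega^*$. Cut the bump so that each $f(\alpha_j)$ lies in an extensible set $V_j$. Extend $f$ as a constant along each $\gamma_j$ and apply Theorem \ref{th:Mergelyan}. If $S'$ is thin enough, the new map sends $S'\cap D$ into $\Omega$ and $\alpha'_j$ into $V_j$. These conditions are open, so we can attach the discs $D_j$ one at a time. This proves the first claim.

For the second, we may enlarge $K$ slightly, after applying Theorem \ref{th:Mergelyan} in the case of (E). It then suffices to consider a smoothly bounded Runge set $M_0$ and an immersion $f_0$ near $M_0$ with $f_0(bM_0)\subset\Omega$. Exhaust $M$ by connected smoothly bounded Runge domains $M_1\Subset M_2\Subset\cdots$ with $M_0\Subset M_1$. Each $M_{i+1}$ is a regular neighbourhood of the union of $M_i$ and finitely many disjoint arcs with endpoints in $bM_i$. Given $f_i$ near $M_i$ with $f_i(bM_i)\subset\Omega$, extend it over these arcs by paths in $\Omega$. Apply Theorem \ref{th:Mergelyan} and restrict to a thin regular neighbourhood. The rest of $M_{i+1}$ consists of annuli, and each annulus is added by two bumps. We obtain $f_{i+1}$, approximating $f_i$ on $M_i$ and sending $M_{i+1}\setminus\mathring M_0$ into $\Omega$. If the errors decrease fast enough, the limit is an immersion with the required properties.
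\end{proof}

\section{Proof of Theorem \ref{th:planes}}\label{sec:planes}

By Lemma \ref{lem:core}, it suffices to prove the following.

\begin{proposition}\label{prop:planes}
Let $\Omega\subset\R^n$ be open, and let $\Gamma=\Lambda_1\cup\dots\cup\Lambda_k$ be a connected union of affine $2$-planes satisfying {\rm (a$'$)} and {\rm (b$'$)}. Then $\Gamma\subset\Omega^*$.
\end{proposition}

Choose $\delta>0$ such that the tubes $T_i=\Lambda_i+\B_\delta$ lie in $\Omega$, and let $T=\bigcup_iT_i$. Let $V_i$ be the linear plane parallel to $\Lambda_i$. Let $X_i$ be a real skew matrix which rotates $V_i$ through a right angle and vanishes on $V_i^\perp$. For $h\in\C$, the matrix $e^{hX_i}-I$ has range in $V_i\otimes\C$.

The first lemma is an elementary instance of convex integration.

\begin{lemma}\label{lem:jump}
Let $\psi$ be a continuous $\C^n$-valued $1$-form on $[0,1]$ whose component in $V_i\otimes\C$ is nonzero at $x_0\in(0,1)$. Given $v\in V_i$ and $\eta>0$, there is a continuous function $\kappa$, supported in an arbitrarily short interval about $x_0$, such that the path $x\mapsto\Re\int_0^x(e^{\kappa X_i}-I)\psi$ stays within $\eta$ of the segment $[0,v]$ and ends within $\eta$ of $v$.
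\end{lemma}

\begin{proof}
Let $e_\pm\in V_i\otimes\C$ be conjugate eigenvectors with $X_ie_\pm=\pm\igot e_\pm$, where $\igot=\sqrt{-1}$. Write the component of $\psi$ as $(q_+e_++q_-e_-)dx$. With $\lambda=e^{\igot\kappa}$ we have
\[
 (e^{\kappa X_i}-I)\psi=\bigl((\lambda-1)q_+e_++(\lambda^{-1}-1)q_-e_-\bigr)dx.
\]
By symmetry assume that $q_+(x_0)\ne0$. Choose $c\in\C\setminus\R$ with $v'=\Re(c\,q_+(x_0)e_+)$ close to $v$. Take $\lambda=1+c\chi$ and $\kappa=-\igot\log\lambda$, where $\chi\ge0$ is continuous, has integral $1$, and is supported near $x_0$. Then $|\lambda|\ge|\Im c|/|c|$. Hence, as the support shrinks, the path equals $v'\int_0^x\chi+o(1)$ uniformly in $x$.
\end{proof}

We call such a function $\kappa$ a \emph{jump by $v$}.

Fix a bump $(S_0,D_0)$ with arc $\alpha_0$, and a conformal minimal immersion $f$ near $S_0$. By Theorem \ref{th:Mergelyan} we may assume that $f$ is defined on $M$ and nondegenerate. Put $\phi=2\di f$ and $\phi_t=e^{Y^t}\phi$, with $Y^t$ given by Lemma \ref{lem:spray} for $S_0$. The parameter $t$ ranges over a fixed small closed ball.

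A \emph{word} is a finite sequence of \emph{letters} $(h_1,i_1),\dots,(h_r,i_r)$, where $1\le i_s\le k$ and each $h_s$ is holomorphic on $M$ and vanishes to order $m$ on $A$. Its partial products are
\[
 B_0=I,\qquad B_s=e^{h_sX_{i_s}}B_{s-1}:M\to SO(n,\C).
\]
We write $B$ both for the word and for $B_r$. Fix a small $\epsilon>0$, and call the word \emph{small} if $\sum_s\sup_{S_0}|h_s|<\epsilon$. Then $\|B_s-I\|\le e^\epsilon-1$ on $S_0$ for all $s$, whatever the length of the word.

For $\epsilon$ small enough, Lemma \ref{lem:spray} gives a unique small $t(B)$ with $\Pcal(B\phi_{t(B)})=\Pcal(\phi)$, and $t(B)$ depends continuously on $B|_{S_0}$. Write $\psi=\phi_{t(B)}$. We obtain a conformal minimal immersion $f_B:M\to\R^n$ with
\[
 2\di f_B=B\psi
\]
which matches $f$ to order $m$ on $A$. Since $B_s\psi$ is close to $\phi$ on $S_0$, its component in each $V_i\otimes\C$ has only isolated zeros. As $\epsilon\to0$, the maps $f_B$ tend to $f$ on $S_0$, uniformly over all small words. Our task is thus to find a small word with $f_B(D_0)\subset\Omega$.

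\begin{lemma}\label{lem:word}
Let $(S,D)$ be a bump, where $S$ is obtained from $S_0$ by attaching finitely many bumps (possibly none). Let $\Omega'\supset T$ be open and let $B$ be a small word. Suppose that there are primitives $f_s$ of $\Re(B_s\psi)$ on $D$, $0\le s\le r$, such that $f_r=f_B$, $f_0(D)\subset\Omega'$, and
\begin{equation}\label{eq:chain}
 (f_s-f_{s-1})(D)\subset V_{i_s},\qquad f_s(\alpha)\subset T_{i_s}\qquad(1\le s\le r).
\end{equation}
Then there are small words $B'$ with letters $(h'_s,i_s)$, with $h'_s$ arbitrarily close to $h_s$ on $S$, such that $f_{B'}(D)\subset\Omega'$.
\end{lemma}

\begin{proof}
Identify $D$ with $[0,r+\frac12]\times[-1,1]$ by a piecewise smooth homeomorphism, with first coordinate $x$ and $\alpha=\{x=r+\frac12\}$. Arrange that $\{x\ge\frac12\}$ is so close to $\alpha$ that $f_s$ maps it into $T_{i_s}$ for every $s\ge1$. Let $E$ be the horizontal axis of $D$, and put
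\[
 R_s=\{|x-s|\le\tfrac12\}\quad(s\ge0),\qquad
 Q_s=S\cup E\cup\{x\le s-\tfrac12\}\cup\{x\ge s\}\quad(s\ge1).
\]
The sets $R_s$ cover $D$, and each $Q_s$ is Runge.

Define a continuous function $\kappa_s$ on $Q_s$ as follows. It equals $h_s$ on $S\cup\{x\ge s\}$ and $0$ on $\{x\le s-\frac12\}$. On the remaining segment of $E$ it makes one jump by $(f_s-f_{s-1})(s,0)$ for the form $B_{s-1}\psi$, and then passes from $0$ to $h_s(s,0)$ on an interval of negligible length.

Let $\widehat B=e^{\kappa_rX_{i_r}}\cdots e^{\kappa_1X_{i_1}}$ on $S\cup E$, and let $\hat f$ be the primitive of $\Re(\widehat B\psi)$ which equals $f_B$ on $S$. Observe that
\begin{equation}\label{eq:kappa}
 \text{on $R_s$ we have $\kappa_j=h_j$ for $j<s$ and $\kappa_j=0$ for $j>s$.}
\end{equation}
The increment of $\hat f$ from $(s-1,0)$ to $(s,0)$ is therefore as close as we like to $f_s(s,0)-f_{s-1}(s-1,0)$. Since $\hat f(r,0)=f_r(r,0)$, the point $\hat f(s,0)$ is as close as we like to $f_s(s,0)$ for every $s$. Fix the functions $\kappa_s$ accordingly.

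Now approximate $\kappa_s$ on $Q_s$ by a holomorphic function $h'_s$ on $M$ vanishing to order $m$ on $A$. Do this in the order $s=1,\dots,r$, choosing each error after the suprema over $D$ of the preceding functions are known. Let $P_s$ be the orthogonal projection onto $V_{i_s}^\perp$, and let $P_0=I$. By \eqref{eq:kappa} and the order of the choices, we have $B'\approx I$ on $R_0$ and
\[
 P_sB'\approx P_sB'_s=P_sB'_{s-1}\approx P_sB_{s-1}=P_sB_s\quad\text{on }R_s\quad(s\ge1),
\]
with arbitrarily small uniform errors. Also $B'\approx\widehat B$ on $S\cup E$. Hence $t(B')\approx t(B)$, and $f_{B'}\approx\hat f$ on $S\cup E$. Integrating within $R_s$ from $(s,0)$ gives $P_sf_{B'}\approx P_sf_s$ on $R_s$.

For $s\ge1$, membership in $T_{i_s}$ depends only on the projection $P_s$. Thus $f_{B'}(R_s)\subset T_{i_s}$ for $s\ge1$, and $f_{B'}(R_0)\subset\Omega'$.
\end{proof}

Inserting a letter $(0,i)$ into a word does not change $f_B$. In the chain \eqref{eq:chain}, it allows us to translate a primitive which maps $\alpha$ into $T_i$ by any vector in $V_i$. We call such a translation a \emph{slide}. A \emph{$\Gamma$-ball} is a ball of radius $\delta$ centred on $\Gamma$. Since $\Gamma$ is connected, any $\Gamma$-ball can be carried to any other by finitely many slides.

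\begin{proof}[Proof of Proposition \ref{prop:planes}]
Suppose first that $\Omega$ contains arbitrarily large balls centred on $\Gamma$. Let $p\in\Gamma$ and $f(\alpha_0)\subset p+\B_\delta$. Choose $q\in\Gamma$ with $f(D_0)+q-p\subset\Omega$, and slide $f$ to $f+q-p$. Lemma \ref{lem:word}, applied with all $h_s=0$ and $\Omega'=\Omega$, shows that $p+\B_\delta$ is extensible.

Suppose now that $\Gamma$ lies in no hyperplane, so that $V_1+\dots+V_k=\R^n$. Let $f(\alpha_0)\subset T$. We shall find a small word with $f_B(D_0)\subset T$, which shows that $T$ is extensible.

\smallskip
\emph{Step 1. Two translates of a compact set $Q$, each contained in a $\Gamma$-ball, are related by slides.}
The positions of $Q$ relative to the centre of the ball form the convex open set $\{u:Q+u\subset\B_\delta\}$. We can move the centre anywhere on $\Gamma$ without changing $u$. When the centre is on $\Lambda_i$, we can change $u$ by any small vector in $V_i$. As the $V_i$ span $\R^n$, the equivalence classes of positions are open. Hence there is only one class.

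\smallskip
\emph{Step 2. A criterion for extension.}
By the \emph{oscillation} of a form on an arc or a disc we mean the diameter of the image of a primitive of its real part. We claim that Lemma \ref{lem:word} applies with $\Omega'=T$, after inserting letters $(0,i)$, provided that
\begin{equation}\label{eq:criterion}
\begin{gathered}
 \text{$f_B(\alpha)$ lies in a $\Gamma$-ball, $\psi$ has oscillation $<\delta$ on $D$,}\\
 \text{and every $B_s\psi$ has oscillation $<\delta$ on $\alpha$.}
\end{gathered}
\end{equation}
Indeed, fix $z_0\in\alpha$ and work downwards from $s=r$. By Step 1 we can slide the current primitive of $\Re(B_s\psi)$ until its value at $z_0$ lies on $\Lambda_{i_s}$. It then maps $\alpha$ into $T_{i_s}$. Take the primitive of $\Re(B_{s-1}\psi)$ with the same value at $z_0$. The difference of the two has values in $V_{i_s}$, and the new primitive again maps $\alpha$ into a $\Gamma$-ball. We end, after sliding if $r=0$, with a primitive of $\Re\psi$ sending $z_0$ to $\Gamma$. It maps $D$ into $T$.

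\smallskip
\emph{Step 3. The induction.}
Choose linear maps $W_i:\R^n\to V_i$ with $\sum_iW_i=I$, and $C\ge1$ with $\|I-W_1-\dots-W_i\|\le C$ for all $i$. Divide $D_0$ by a grid into finitely many discs, on each of which every $\phi_t$ has oscillation less than $\delta/(4C)$. Taken row by row, they form successive bumps. This grid does not depend on the words constructed below.

Start with the empty word. Suppose that we have reached a domain $S$ and a small word $B$ of length $r$ with $f_B(S\cap D_0)\subset T$, and let $D$ be the next disc. Cut the bump $(S,D)$ so that each $f_B(\alpha_j)$ lies in a $\Gamma$-ball and every $B_s\psi$ has oscillation less than $\delta/4$ on each $\alpha_j$. On a crosscut $\gamma_j$, let $g$ be the primitive of $\Re\psi$ which vanishes at the initial point $\gamma_j\cap\alpha$. Then $|g|<\delta/(4C)$.

Extend $h_1|_S,\dots,h_r|_S$ continuously to the crosscuts so that they fall to zero on initial intervals of negligible length. Append $k$ further functions $\kappa_1,\dots,\kappa_k$, with indices $1,\dots,k$, which vanish on $S$. On each crosscut let $\kappa_i$ consist of many small jumps for the form $\psi$, chosen so that the primitive of $\Re\bigl((e^{\kappa_iX_i}-I)\psi\bigr)$ is uniformly close to $-W_ig$. By Lemma \ref{lem:jump}, the supports of all jumps can be chosen disjoint from each other and from the initial intervals, so their effects add. The primitives along $\gamma_j$ belonging to the partial products are then close to
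\[
 g\quad(s\le r),\qquad (I-W_1-\dots-W_i)g\quad(s=r+i).
\]
They all have norm less than $\delta/4$, and the last one is as small as we like.

Approximate these $r+k$ functions on the Runge set $S\cup\bigcup_j\gamma_j$ by holomorphic functions vanishing to order $m$ on $A$. This gives a small word $B'$ with $t(B')$ arbitrarily close to $t(B)$, for which the same estimates hold. If $S'$ is thin enough, then $f_{B'}(S'\cap D_0)\subset T$, and \eqref{eq:criterion} holds for $B'$ on every $D_j$ with its arc $\alpha'_j$.

Apply Step 2 to the discs $D_j$ in turn. Each application only repeats some partial products and perturbs them arbitrarily little on the domain already covered. Hence \eqref{eq:criterion} persists for the remaining discs. We obtain a small word whose immersion maps $(S\cup D)\cap D_0$ into $T$. After finitely many steps the grid is exhausted.
\end{proof}

\section{Proof of Theorem \ref{th:entire}}\label{sec:entire}

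The main point is that the core contains the centre of a minimal disc whose boundary lies in the core outside a set of zero capacity.

\begin{proposition}\label{prop:disc}
Let $\Omega\subset\R^n$ be open, and let $F:\D\to\R^n$ be a conformal minimal immersion of the open unit disc such that $F(\D)$ lies uniformly in $\Omega$. Assume that either
\begin{enumerate}[\rm (A)]
\item $F$ is bounded, or
\item $n=3$ and $F(\D)$ lies in the intersection of two open halfspaces with nonparallel boundaries.
\end{enumerate}
Suppose that there are a compact set $Z\subset b\D$ of zero logarithmic capacity and an open set $U\supset b\D\setminus Z$ in $\C$ such that $F(U\cap\D)$ lies uniformly in $\Omega^*$. Then $F(0)\in\Omega^*$.
\end{proposition}

We begin with some linear algebra. Given $a,e\in\nullq_*$ with $a\cdot e\ne0$, define complementary projections by
\[
 \Pi_+y=\frac{y\cdot e}{a\cdot e}\,a,\qquad \Pi_-y=\frac{y\cdot a}{a\cdot e}\,e,\qquad \Pi_0=I-\Pi_+-\Pi_-.
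\]
For $\lambda,\mu\in\C$ put
\begin{equation}\label{eq:Psi}
 \Psi(\lambda,\mu)=\lambda^2\Pi_++\lambda\mu\,\Pi_0+\mu^2\Pi_-.
\end{equation}
Then $\Psi y\cdot\Psi y=\lambda^2\mu^2\,y\cdot y$, so $\Psi$ maps $\nullq$ into itself. The matrix $\Psi$ is real when $e=\bar a$ and $\mu=\bar\lambda$.

\begin{lemma}\label{lem:branch}
Let $g$ be a nonconstant conformal harmonic map near a connected compact domain $S$ with piecewise smooth boundary. Assume that the zeros of $\psi=2\di g$ have even order, lie in one chart, and avoid $A$. Then $g$ can be approximated on $S$ by conformal minimal immersions.
\end{lemma}

\begin{proof}
Shrink $M$ to a collar neighbourhood of $S$ in which $\psi$ has finitely many zeros $z_j$, of orders $2k_j$. Define $\Psi$ using a constant pair $(a,\bar a)$ such that neither $\Pi_+$ nor $\Pi_-$ annihilates the leading coefficient of $\psi$ at any $z_j$. Choose an ordinary meromorphic function $q$ on $\widetilde M$ which vanishes to order $m$ over $A$, and whose only poles are at the points $z_j$ of the selected sheet, with orders $k_j$. For small $\eta>0$ put $\lambda=1+\eta q$ and $\mu=\overline{\lambda\circ\Igot}$.

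The form $\psi_\eta=\Psi(\lambda,\mu)\psi$ is holomorphic, satisfies $\Igot^*\psi_\eta=\overline{\psi_\eta}$, and tends to $\psi$ as $\eta\to0$. At $z_j$ we have $\Pi_+\psi_\eta\ne0$. On a fixed punctured neighbourhood of $z_j$ we have $\Pi_-\psi_\eta=\mu^2\Pi_-\psi\ne0$. So $\psi_\eta$ has no zeros near $S$. Apply Lemma \ref{lem:spray} to $\psi$ near a graph avoiding the $z_j$. It gives $t=t(\eta)\to0$ with $\Pcal(e^{Y^t}\psi_\eta)=\Pcal(\psi)$, and we integrate these null forms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Put $p=F(0)$ and $b=2\di F/\di\xi:\D\to\nullq_*$. Choose $\delta>0$ with
\begin{equation}\label{eq:delta}
 F(\D)+\B_{2\delta}\subset\Omega,\qquad F(U\cap\D)+\B_{2\delta}\subset\Omega^*.
\end{equation}
We show that $V=p+\B_\delta$ is extensible. Let $(S,D)$ be a bump and let $f(\alpha)\subset V$. We may assume that $f$ is defined on $M$ and nondegenerate. Put $\phi=2\di f$, take $Y^t$ from Lemma \ref{lem:spray}, and select a sheet over a neighbourhood of $D$.

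\smallskip
\emph{Step 1. Reduction to a rectangle.}
Choose a real analytic crosscut of $D$, disjoint from $\alpha$ but running close to it and transverse to $bD$, and prolong it slightly at both ends. We may assume that the resulting arc $\gamma$ avoids the isolated zeros of $b(0)\cdot\phi$ and $\overline{b(0)}\cdot\phi$. Complete $\gamma$ to a Jordan quadrilateral which contains the part of $D$ beyond $\gamma$ and whose other three sides miss $S\cup D$. Map it conformally onto a rectangle whose left side corresponds to $\gamma$ and lies on the imaginary axis, and extend the map across $\gamma$ by reflection.

After shrinking, we have a conformal coordinate $z$ near a rectangle $R$ disjoint from $S$, with subrectangles $R'$ and $R_0$:
\begin{gather*}
 R=[-3c,x_1]\times[-y_2,y_2],\qquad R'=[-3c,x_0]\times[-y_0,y_0],\\
 R_0=[-3c,3c]\times[-y_2,y_2].
\end{gather*}
Here $0<3c<x_0<x_1$ and $0<y_0<y_2$, and $c$ is as small as we like. The left side of $R$ cuts $S\cup D$ transversely into two parts. One is a domain $S'\supset S$. The other lies in $R'$ and misses its top, bottom and right sides. Moreover, $f$ maps $S'\cap D$ and $R_0$ into $V$. Fix $y_1\in(y_0,y_2)$.

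Write $\phi=a(z)dz$. For a holomorphic map $u$ on $R_0$ put $u^*(z)=\overline{u(-\bar z)}$, so that $u^*=\bar u$ on the imaginary axis. For small $c$,
\begin{equation}\label{eq:nonzero}
 a\cdot a^*,\quad b(0)\cdot a,\quad b(0)\cdot a^*\quad\text{have no zeros on }R_0.
\end{equation}
All these conditions survive a small change of the coordinate. By Runge's theorem we may therefore assume that $\di/\di z$ is the restriction of a holomorphic vector field on $M$. It suffices to approximate $f$ on $S'$ by immersions near $S'\cup R'$ which map $R'$ into $\Omega$.

\smallskip
\emph{Step 2. Attaching the disc.}
In this step and the next we write $w$ for the coordinate. Put
\[
 H=\mathring R_0\cap\{\Re w<0\},\qquad H_0=\mathring R_0\cap\{\Re w<-c\}.
\]
For $N\in\N$ and $w\in H$ let
\[
 \xi=e^{Nw}\in\D,\qquad s=\sqrt N\,e^{Nw/2},\qquad\text{so that}\quad s^2dw=d\xi.
\]
Let $Y:\mathring R_0\to\so$ be holomorphic and bounded by a fixed small constant, and put $a_Y=e^Ya$. For large $N$ we construct holomorphic maps $\Theta_N[Y]:H\to\nullq$ with the following properties.
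\begin{enumerate}[\rm (1)]
\item On $H_0$ we have $\Theta_N[Y](w)=\theta_N(w,Y(w),Y^*(w))$. Here $\theta_N(w,Y,Y')\in\nullq$ is holomorphic in $w\in H_0$ and in small matrices $Y,Y'$, and converges uniformly to $e^Ya(w)$ as $N\to\infty$.
\item Let $w\in H$, $\Re w\ge-2c$ and $|\Im w|\le y_1$. Integrating horizontally from the line $\Re w=-2c$, we have, uniformly in $w$ and $Y$,
\[
 \Re\int^w(\Theta_N[Y]-a_Y)\,dw=F(e^{Nw})-p+o(1).
\]
\item The zeros of $\Theta_N[Y]$, if there are any, have even order.
\end{enumerate}
Since $\Re(s^2b(\xi)dw)=dF$, property (2) says that the real part of the integral of $\Theta_N[Y]-s^2b(\xi)-a_Y$ tends to zero.

\emph{Case} (A). Define $\Psi$ by \eqref{eq:Psi} using the moving pair $(a_Y,a_Y^*)$. By \eqref{eq:nonzero} there is a bounded function $\sigma$, holomorphic in $(w,Y,Y^*)$, with $\sigma^2=(a_Y\cdot a_Y^*)/(b(0)\cdot a_Y^*)$. Thus $\sigma^2\Pi_+b(0)=a_Y$. Set
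\begin{equation}\label{eq:modelA}
 \Theta_N[Y]=s^2\,\Psi(\lambda,\mu)\,b(\xi),\qquad
 \lambda=1+\frac{\sigma}{s},\qquad \mu=\lambda^*=1+\frac{\sigma^*s}{N}.
\end{equation}
As $|s|^2\le N$, we have $s^2(\Psi-I)=\sigma^2\Pi_++O(|s|)$. Hence
\[
 \Theta_N[Y]=s^2b(\xi)+a_Y+O(|s|)\qquad\text{for }|\xi|\le1/2.
\]
The same computation holds with $Y^*$ replaced by an independent variable. This proves (1), because $s\to0$ uniformly on $H_0$. Since the horizontal integral of $|s|$ is at most $2/\sqrt N$, it also proves (2) on the part of the path where $|\xi|\le1/2$.

The rest of the path has length $O(1/N)$, so $a_Y$ contributes $o(1)$ there. On this part $\Psi-I=O(N^{-1/2})$. Also $d\Psi/dw=O(N^{1/2})$, by the Cauchy estimates for $Y$. Let $\Psi_1$ be the value of $\Psi$ at $\igot\,\Im w$. This matrix is \emph{real}, and along the path
\[
 \Psi_1-I=O(N^{-1/2}),\qquad \Psi-\Psi_1=O\bigl(N^{-1/2}(1-|\xi|)\bigr).
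\]
Since $F$ is bounded and harmonic, $|b(\xi)|=O(1/(1-|\xi|))$. The path is radial in $\xi$, and so
\[
 \Re\int(\Psi-I)b\,d\xi=(\Psi_1-I)\int dF+\Re\int(\Psi-\Psi_1)b\,d\xi=O(N^{-1/2}).
\]
This proves (2).

For large $N$ we have $\mu\ne0$, so $\Psi$ is invertible unless $\lambda=0$. If $\lambda=0$, then $|\xi|=O(1/N)$, and $\Theta_N[Y]=s^2\mu^2\Pi_-b(\xi)\ne0$ by \eqref{eq:nonzero}. So there are no zeros, and (3) holds.

\emph{Case} (B). Let $\ell_1,\ell_2$ be affine functions which are positive on $F(\D)$ and have independent linear parts. Let $h$ be holomorphic on $\D$ with $\Re h=1+\ell_1\circ F+\ell_2\circ F$. The complexified linear parts have no common zero on $\nullq_*$, since their common kernel is spanned by a real vector. Harnack's gradient estimate for $\ell_1\circ F$ and $\ell_2\circ F$ therefore gives $|b|=O(|h|/(1-|\xi|))$.

The quadratic map $\pi(u,v)=(u^2-v^2,\igot(u^2+v^2),2uv)$ is a covering $\C^2\setminus\{0\}\to\nullq_*$. Write $b=\pi(\tilde b)$ and $a_Y=\pi(\tilde a_Y)$, with $\tilde a_Y$ holomorphic in $(w,Y)$. The function $\beta=(h(0)/h)^{1/2}$ with $\beta(0)=1$ is bounded, and $|\beta\tilde b|=O((1-|\xi|)^{-1/2})$. Set
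\begin{equation}\label{eq:modelB}
 \Theta_N[Y]=\pi\bigl(s\,\tilde b(\xi)+\beta(\xi)\,\tilde a_Y\bigr).
\end{equation}
Properties (1) and (3) are clear. Since $\beta^2-1=O(|\xi|)$, we have
\[
 \Theta_N[Y]=s^2b(\xi)+a_Y+O\bigl(|s|(1-|\xi|)^{-1/2}\bigr).
\]
The integral of the error is at most a constant times $N^{-1/2}\int_0^1(r(1-r))^{-1/2}dr$. This proves (2).

\smallskip
\emph{Step 3. Gluing.}
Let $W$ be a thin open neighbourhood of the union of $S'$ and the left side of $R'$. Choose it so that $W\cap R\subset\{\Re w<-2c\}$ and $W\cup H$ deformation retracts onto $S$. The sets $U_1=W\cup H_0$ and $U_2=\mathring R_0$ intersect in $H_0$. There are bounded $\R$-linear operators $\Scal_j:H^\infty(H_0)\to H^\infty(U_j)$ such that
\[
 \Scal_1u-\Scal_2u=u\ \text{ on }H_0,\qquad \Scal_1u\text{ vanishes to order $m$ on }A.
\]
Indeed, take a smooth function $\chi(\Re w)$ equal to $0$ for $\Re w\le-2c$ and to $1$ for $\Re w\ge-3c/2$, and extend it by zero to $W$. Solve $\bar\di v=u\,\bar\di\chi$ on $U_1\cup U_2$ with a sup norm estimate, using the Behnke--Stein Cauchy kernel on $\widetilde M$ (see \cite{FFW}), and symmetrize. Take $\chi u-v$ and $(\chi-1)u-v$. Finally, subtract from both a holomorphic function on $M$ which has the same $m$-jets on $A$ as the first and depends linearly on these jets.

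The differential of $Y\mapsto e^Ya(w)$ at $0$ maps onto the tangent space $\{v:v\cdot a=0\}$ of $\nullq_*$. It has a right inverse depending holomorphically on $w\in R_0$, which sends $v$ to the skew map $y\mapsto\bigl((a^*\cdot y)v-(v\cdot y)a^*\bigr)/(a\cdot a^*)$. By (1) and the implicit function theorem, after decreasing the bound on $Y$ and $Y'$ we can write
\[
 \theta_N(w,Y,Y')=\exp\bigl(Y+\varepsilon_N(w,Y,Y')\bigr)a(w),
\]
where $\varepsilon_N$ is holomorphic and tends to zero uniformly. For $t$ in a small closed ball, consider the equation
\[
 u=\varepsilon_N(\,\cdot\,,Y,Y^*),\qquad Y=Y^t+\Scal_2u,
\]
for $u$ in a small ball of $H^\infty(H_0,\so)$. By the Cauchy estimates in the matrix variables, the right side is a contraction for large $N$. The solution $u=u_{N,t}$ is continuous in $t$ and tends to zero uniformly in $t$. The forms $\exp(Y^t+\Scal_1u)\phi$ on $U_1$ and $\Theta_N[Y]dw$ on $H$ then agree on $H_0$. They define a form $\phi_{N,t}$ on $W\cup H$.

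The continuous maps $t\mapsto\Pcal(\phi_{N,t})$ converge uniformly to the local diffeomorphism of Lemma \ref{lem:spray}. By Brouwer's theorem there are $t_N\to0$ with $\Pcal(\phi_{N,t_N})=\Pcal(\phi)$. Integration gives conformal harmonic maps $g_N:W\cup H\to\R^n$. They are immersions on $U_1$, match $f$ to order $m$ on $A$, and converge to $f$ locally uniformly on $U_1$. By (1) and (2),
\begin{equation}\label{eq:gN}
 g_N(w)=F(e^{Nw})+\bigl(f(w)-p\bigr)+o(1)
\end{equation}
uniformly on the convex set $H'=\{-5c/2\le\Re w<0,\ |\Im w|\le y_1\}$.

\smallskip
\emph{Step 4. Moving the exceptional set out of the rectangle.}
We may assume that $Z\ne\varnothing$. By Evans' theorem \cite[Sect.\ 5.5]{Ran}, the compact polar set $Z$ carries a probability measure $\nu$ whose logarithmic potential is infinite at every point of $Z$. Put
\[
 \Phi(\xi)=-\int_Z\log(1-\xi\bar\zeta)\,d\nu(\zeta),\qquad\xi\in\D.
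\]
By semicontinuity of the potential, $\Re\Phi(\xi)\to+\infty$ as $\xi\to Z$. Furthermore, $\Phi(0)=0$, $\Re\Phi\ge-\log2$, $|\Im\Phi|\le\pi/2$, and
\[
 \Re\bigl(1+\xi\Phi'(\xi)\bigr)=\int_Z\Re\frac1{1-\xi\bar\zeta}\,d\nu(\zeta)>\frac12.
\]
The functions $u_N=\Phi(e^{Nw})/N$ tend to zero uniformly on $H_0$. On $U_1$ let $\iota_N$ be the flow of the global vector field $\di/\di z$ for the complex time $\Scal_1u_N$. These conformal maps tend to the identity and match it to order $m$ on $A$. On $H_0$ they are given by
\[
 \iota_N(w)=w+\frac1N\Phi(e^{Nw})+\Scal_2u_N(w),
\]
and this formula extends $\iota_N$ to a map from $H$ to the $z$-plane. For large $N$ we have, uniformly on $H'$,
\[
 \Re\iota_N'>\tfrac14,\qquad \Im\iota_N(w)=\Im w+o(1),\qquad \Re\iota_N(w)\ge\Re w-o(1).
\]

The first inequality shows that $\iota_N$ is injective on $H'$. It also shows that, for $0<\eta<c/4$, the curve $\Sigma_\eta=\{\iota_N(-\eta+\igot y):|y|\le y_1\}$ is a real analytic graph over an interval of the imaginary axis. By the other two estimates, this interval contains $[-y_0,y_0]$ in its interior, and $\Sigma_\eta\subset\{\Re z>-c/2\}$.

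Let $R'_\eta$ be the closed part of $R'$ to the left of $\Sigma_\eta$. The argument principle on $[-5c/2,-\eta]\times[-y_1,y_1]$ shows that $R'_\eta\cap\{\Re z\ge-2c\}\subset\iota_N(\mathring H')$. On compact subsets of $U_1$, the map $\iota_N$ has an inverse close to the identity. By injectivity on $H'$ the two inverses agree near the line $\Re z=-2c$. They define a conformal local diffeomorphism $j_N$ near $S'\cup R'_\eta$. Put $g=g_N\circ j_N$.

Fix $N$ so large that $g$ is as close to $f$ as desired on $S'\cup(R'\cap\{\Re z\le-2c\})$ and the error in \eqref{eq:gN} is less than $\delta$. This choice does not depend on $\eta$. By \eqref{eq:delta} and \eqref{eq:gN} we have $g(R'_\eta)\subset\Omega$.

If $\iota_N(w)\in\Sigma_\eta\cap R$, then $\xi=e^{Nw}$ satisfies $|\xi|=e^{-N\eta}$ and $\Re\Phi(\xi)\le N(x_1+c)$. The second condition keeps $\xi$ outside a neighbourhood of $Z$ which does not depend on $\eta$. For small $\eta$ it follows that $\xi\in U$, and hence $g(\Sigma_\eta\cap R')\subset\Omega^*$ by \eqref{eq:delta} and \eqref{eq:gN}.

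Increase $x_0$ slightly so that $\Sigma_\eta$ is transverse to the right side of $R'$ and misses its corners; the preceding conclusions are unaffected. Then $S'\cup R'$ is obtained from $S'\cup R'_\eta$ by attaching finitely many disjoint bumps along arcs of $\Sigma_\eta$. By (3) and Lemma \ref{lem:branch} we may assume that $g$ is an immersion. Since $g$ maps the attaching arcs into $\Omega^*$, Lemma \ref{lem:core} extends it approximately over these bumps with values in $\Omega$.
\end{proof}

\begin{corollary}\label{cor:entire}
Under the standing assumption of Theorem \ref{th:entire}, every entire minimal surface which lies uniformly in $\Omega$ is contained in $\Omega^*$.
\end{corollary}

\begin{proof}
Let $G:\C\to\Omega$ parameterize the surface, and suppose that $p=G(0)\notin\Omega^*$. We choose a convex domain $Q\ni p$ whose boundary lies uniformly in $\Omega^*$. If $\Omega$ has compact complement, then Proposition \ref{prop:planes} shows that $\Omega^*$ contains the exterior of a ball, and we let $Q$ be a larger ball. In the other case the same proposition shows that $\Omega^*$ contains both open slabs. We then let $Q$ be the wedge containing $p$ which is bounded by their middle planes.

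Let $\Delta$ be the component of $G^{-1}(Q)$ containing $0$. It is simply connected by the maximum principle. Also $\Delta\ne\C$, since otherwise Liouville's theorem would force $G$ to have rank at most one. Let $\chi:\D\to\Delta$ be a Riemann map with $\chi(0)=0$.

The boundary of $\Delta$ in $\C$ is a locally finite graph, since $G$ is real analytic. A continuum cannot fail to be locally connected at just one point, so the boundary of $\Delta$ in the Riemann sphere is locally connected. By Carath\'eodory's theorem \cite[Chapter 2]{Pom}, $\chi$ extends to a continuous map from $\overline\D$ to the sphere. By Beurling's theorem \cite[Chapter 9]{Pom}, a univalent function on $\D$ has finite radial limits outside a set of zero logarithmic capacity. Thus the compact set $Z=\chi^{-1}(\infty)$ has zero capacity.

The map $F=G\circ\chi$ takes $\D$ into $Q$, and it extends continuously to $b\D\setminus Z$ with values in $bQ$. Proposition \ref{prop:disc} gives $p\in\Omega^*$, a contradiction.
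\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entire}]
To deduce (ii) from (i), take $M=\C$ and approximate a small flat disc, with interpolation at its centre.

Assume (ii). By Corollary \ref{cor:entire} and Lemma \ref{lem:core}, $\Omega$ is flexible and has property (E). It remains to prove uniformity. Let $f$ and $K$ be as in Definition \ref{def:flexible}. Let $\Omega_0$ be the exterior of a ball, or a union of two nonparallel open slabs, lying uniformly in $\Omega$. Choose a connected compact set $E\subset\Omega$ which contains $f(K)$ and meets $\Omega_0$. By (ii), $E$ is covered by finitely many tubes $G_j(\C)+\B_{\delta_j}$ around entire minimal surfaces, each meeting $E$ and lying uniformly in $\Omega$.

The union $\Omega'$ of these tubes with $\Omega_0$ is connected and lies uniformly in $\Omega$. Each of its points belongs to a plane, or to a translate of some $G_j(\C)$, which lies uniformly in $\Omega'$. By what we have already proved, $\Omega'$ is flexible. Hence $f$ can be approximated by conformal minimal immersions $M\to\Omega'$.
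\end{proof}

\section{Complements of $(n-1)$-convex sets and of solid tori}\label{sec:complements}

Proposition \ref{prop:disc} yields a maximum principle for the set $\Omega\setminus\Omega^*$. The touching disc in the proof is well known; see \cite[Lemma 3.13]{HL}.

\begin{lemma}\label{lem:max}
Let $\tau$ be a $\Cscr^2$ function near a point $x\in\Omega\setminus\Omega^*$. Assume either that $d\tau_x\ne0$ and the Hessian of $\tau$ at $x$ has positive trace on $\ker d\tau_x$, or that $d\tau_x=0$ and the Hessian has two positive eigenvalues. Then $\tau|_{\Omega\setminus\Omega^*}$ does not have a local maximum at $x$.
\end{lemma}

\begin{proof}
In the first case, choose orthonormal vectors $e_1,e_2\in\ker d\tau_x$ on whose span the Hessian has positive trace, and put $a=e_1-\igot e_2$. Every $a'\in\C\nabla\tau(x)$ is tangent to $\nullq_*$ at $a$. Hence there is a germ of a conformal minimal immersion $F(\xi)=x+\Re(a\xi+a'\xi^2)+O(|\xi|^3)$. Choose $a'$ to cancel the harmonic part of the quadratic term of $\tau\circ F$. Then $\tau(F(\xi))=\tau(x)+c|\xi|^2+o(|\xi|^2)$ with $c>0$. In the second case, a flat disc gives $\tau(F(\xi))>\tau(x)$ for small $\xi\ne0$.

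If $x$ were a local maximum, a small closed disc of this kind would have its boundary in $\Omega^*$. Proposition \ref{prop:disc} with $Z=\varnothing$ would then give $x\in\Omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pconvex}]
Let $\Omega=\R^n\setminus L$, and let $\tau$ be as in the definition of $p$-convexity. On $\Omega$ the sum of the $n-1$ smallest eigenvalues of its Hessian is positive. So the Hessian has positive trace on every hyperplane and at least two positive eigenvalues. In particular $\Omega$ has no bounded components, and hence it is connected.

The set $\Omega\setminus\Omega^*$ is closed in $\Omega$, and it is bounded by Proposition \ref{prop:planes}. If it were nonempty, $\tau$ would attain a positive maximum on it, contrary to Lemma \ref{lem:max}. Thus $\Omega^*=\Omega$, and Lemma \ref{lem:core} applies.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:torus}]
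Put $r=(x_1^2+x_2^2)^{1/2}$ and $d=((r-1)^2+x_3^2)^{1/2}$, so that $\Omega=\R^3\setminus L_\rho=\{d>\rho\}$. Where $r,d>0$, the Hessian of $d$ has the eigenvalue $0$ in the normal direction, and the tangential eigenvalues $1/d$ and $(r-1)/(rd)$. Their sum is $(2r-1)/(rd)$.

Let $\rho\le1/2$. By Proposition \ref{prop:planes}, the set $E=\Omega\setminus\Omega^*$ lies in the convex hull of $L_\rho$, and so in $\{|x_3|\le1/2\}$. The catenoids $C_c=\{r=c\cosh(x_3/c)\}$ are entire minimal surfaces. For $|x_3|\le1/2$ we have
\[
 \tfrac12\cosh2x_3\le\tfrac12+x_3^2+x_3^4\le1-\sqrt{\tfrac14-x_3^2}.
\]
Since $\cosh u>u\sinh u$ for $|u|\le1$, the function $c\cosh(x_3/c)$ is strictly increasing in $c$ on some interval $[c_0,1/2]$, for all such $x_3$. Hence $C_c$ misses $L_\rho$ for $c_0\le c<1/2$, and also for $c=1/2$ if $\rho<1/2$. By Corollary \ref{cor:entire} these catenoids lie in $\Omega^*$.

They separate $E$ into two relatively closed parts. The part inside $C_{c_0}$ is compact, so it is empty by Lemma \ref{lem:max} with $\tau=|x|^2$. The other part lies in $\{r\ge\frac12\cosh2x_3\}$. It misses the waist of $C_{1/2}$, which is contained in $L_\rho$ or in $\Omega^*$, so $r>1/2$ on it. If it were nonempty, $d$ would attain a maximum on it, again contradicting Lemma \ref{lem:max}. So $E=\varnothing$, and $\Omega$ is flexible.

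Let $\rho>1/2$, and let $q=(1-\rho,0,0)$. For large $C$, any two eigenvalues of the Hessian of $\tau=(\rho-d)+C(\rho-d)^2$ at $q$ have positive sum. The same holds for $u=\tau-\epsilon|x-q|^2$ on a ball $q+\B_\eta$, if $\epsilon,\eta>0$ are small. We may assume that $\tau<0$ on $\Omega\cap(q+\B_\eta)$. Then $\max\{u,-\epsilon\eta^2/2\}$ extends by a constant to a bounded nonconstant function on $\Omega$ which is subharmonic on minimal surfaces. It is therefore constant on each entire minimal surface in $\Omega$. In a flexible domain any two points lie on such a surface, so $\Omega$ is not flexible.
\end{proof}

\end{document}
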